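\documentclass[10pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{Optimal Energy Bounds for a Compressed Film on a Substrate:\\ Three-Dimensional Elasticity and Thick Buffer Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
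We study a compressed elastic film that is clamped along one edge to a buffer layer and adheres to a rigid substrate below it. Bourne, Conti and M\"uller bounded its energy in von K\'arm\'an theory for negligible buffer layers, with matching bounds in two of four regimes. We prove matching bounds for every buffer thickness and aspect ratio, both in their model and in three-dimensional nonlinear elasticity with small compression $\e$. Without a buffer layer the rescaled minimum energy is of order $\min\{1,\sigma+(\sigma\g)^{2/3}+\e\g\}$, where $\sigma$ is the rescaled thickness and $\g$ the bonding strength. The term $\e\g$ gives a regime in which von K\'arm\'an theory predicts the wrong scaling. A buffer layer contributes a further explicit term.
\end{abstract}

\section{Introduction}

A film that is compressed along an edge has more length than it can lay flat. If it also adheres to a substrate, it stores the excess in narrow folds. Bourne, Conti and M\"uller \cite{BCM} studied this competition in von K\'arm\'an plate theory. We consider their model together with the three-dimensional model that it approximates.

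Let $\Omega=(0,l_1)\times(0,l_2)$, with the unit of length chosen so that $\min\{l_1,l_2\}=1$. Let $\sigma\in(0,1)$ and $\g,H\ge0$. The energy of \cite{BCM} is
\begin{equation}\label{I}
I[u,w]=\int_\Omega |Du+Du^T+Dw\otimes Dw-\Id|^2+\sigma^2|D^2w|^2\,dx+\g\,|\{w>0\}|.
\end{equation}
A pair $(u,w)\in H^1(\Omega;\R^2)\times H^2(\Omega)$ is admissible if $w\ge0$, and $u=Dw=0$ and $w=H$ on $\{x_1=0\}$.

The three-dimensional model also contains the compression ratio $\e\in(0,1)$. The film thickness, the buffer thickness and the bonding constant are
\[
h=\e^{1/2}\sigma,\qquad b=\e^{1/2}H,\qquad \Gamma=\e^2\g,
\]
and the energy per unit thickness is
\begin{equation}\label{J}
J[\phi]=\frac1h\int_{\Omega\times(0,h)}W(D\phi)\,dx+\Gamma\,|\{x\in\Omega:\phi_3(x,0)>0\}|.
\end{equation}
A map $\phi\in H^1(\Omega\times(0,h);\R^3)$ is admissible if $\phi_3\ge0$ and $\phi(0,x_2,x_3)=(0,(1-\e)x_2,b+x_3)$. We assume that $W:\R^{3\times3}\to[0,\infty]$ is Borel, that $W\ge c\dist^2(\cdot,\SO(3))$ everywhere with $c>0$, and that $W\le C\dist^2(\cdot,\SO(3))$ near $\SO(3)$. Set
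\[
\cE_0=\inf I,\qquad \cE_\e=\e^{-2}\inf J\quad(\e>0).
\]

\paragraph{Experimental motivation.}
In the experiments \cite{Mei} behind this model the film is held above the substrate by a buffer layer, so $H>0$. Moreover, strong adhesion makes the folds narrow and steep, whereas \eqref{I} is derived for small slopes. It is therefore natural to ask how the minimum energy depends on $H$ and on $\e$.

\paragraph{Main results.}
We prove that $\cE_\e$ is comparable to $l_2(\cF+\cG)$, where
\begin{equation}\label{law}
\begin{gathered}
\cF=\min\{1,\ \sigma+(\sigma\g)^{2/3}+\e\g\},\\
\cG=\g\min\{l_1,\eta_*\},\qquad \eta_*=(\sigma H)^{1/2}\g^{-1/4}+\e^{1/2}H,
\end{gathered}
\end{equation}
and $\cG=0$ if $\g=0$. For $\e=0$ this holds for all values of the parameters. For $\e>0$ we assume that $\e$ is below a fixed constant and, if $H>0$, that the adhesion satisfies \eqref{hyp}.

\paragraph{Applications of the results.}
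First, \eqref{law} determines when von K\'arm\'an theory gives the correct scaling. For $H=0$ this is the case exactly when $\min\{1,\e\g\}\lesssim\sigma+(\sigma\g)^{2/3}$. For instance, fix $\e$, take $\g=1/\e$ and let $\sigma\to0$. Then $\cE_0\to0$, while $\cE_\e$ stays comparable to the energy of the flat film.

Second, it determines when the buffer layer can be neglected. For $\e=0$ and $l_1\le l_2$ this is the case exactly when $\g\lesssim\sigma$ or $H\lesssim\cF^2\sigma^{-1}\g^{-3/2}$.

\paragraph{Related work.}
For $\e=H=0$ and $l_1\le l_2$, the lower bound $cl_2\cF$ is proved in \cite{BCM}. The upper bounds given there match it for $\g\ge\sigma^{-1}$ and $\g<\sigma^{4/5}$. In between they are of order $(\sigma\g)^{2/5}$ or $\sigma^{1/2}\g^{5/8}$. They are extended to $H\le\min\{\sigma,\sigma^{-1}\g^{-3/2}\}$ in \cite[Appendix B]{BCM}. Without adhesion, the scaling $\sigma$ was found in \cite{BCDM1,JS} for plates and in \cite{BCDM2} for three-dimensional films, so in that case the two theories agree.

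Our constructions smooth piecewise affine isometries, following Conti and Maggi \cite{CM}. The ridge scaling goes back to \cite{Lob}, and a von K\'arm\'an version of \cite{CM} appears in \cite{Viz}. Our fold junction adapts the folding of an acute triangle by Burago and Zalgaller \cite{BZ}. Related Voronoi crease patterns are used in origami design \cite{Tachi}. The lower bounds use geometric rigidity \cite{FJM} and the subdivision into good and bad squares from \cite{BCM}.

\paragraph{Outline of the paper.}
The results are stated in Section \ref{Main}, and the lower bounds are proved in Section \ref{LB}. Sections \ref{Net}--\ref{All} contain the constructions. Appendix \ref{App} reduces the three-dimensional problem to the planar setting of Section \ref{LB}.

\section{Main Results}\label{Main}

The constants implied by $\lesssim$, $\gtrsim$ and $\sim$ never depend on $l_1,l_2,\sigma,\g,H,\e$. We impose the condition
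\begin{equation}\label{hyp}
\text{if } b>0,\quad\text{then }\ \Gamma\le1\ \text{ and either }\ b\ge h\ \text{ or }\ h\Gamma\le\e^2 .
\end{equation}
It is void if $\e=0$ or $H=0$.

\begin{Theorem}[Upper bounds]\label{UB}
There are $\e_0,C>0$, depending only on $W$, such that for all $\e\in[0,\e_0]$, $\sigma\in(0,1)$ and $\g,H\ge0$ satisfying \eqref{hyp},
\[
\cE_\e\le C\,l_2\,(\cF+\cG).
\]
For $\e>0$ the bound is achieved by a smooth, injective, orientation-preserving deformation.
\end{Theorem}

\begin{Theorem}[Lower bounds]\label{LBT}
There is $c>0$, depending only on $W$, such that for all $\e\in[0,1)$, $\sigma\in(0,1)$ and $\g,H\ge0$ satisfying \eqref{hyp},
\[
\cE_\e\ge c\,l_2\,(\cF+\cG).
\]
\end{Theorem}

Theorem \ref{UB} is proved in Section \ref{All}. Theorem \ref{LBT} follows from Lemmas \ref{LBF} and \ref{LBG}.

\begin{remark}[Range of the bounds]
The two theorems give the complete scaling law for \eqref{I}. For \eqref{J} they leave open the upper bound for $\e>\e_0$, and buffer layers combined with adhesion so strong that \eqref{hyp} fails.
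\end{remark}

\paragraph{Idea of the proofs.}
At distance $d$ from the clamped edge we use bonded, stress-free tiles of size $d$, separated by folds of width $\delta$. Per unit length of the edge, one generation of tiles costs $\sigma^2d/\delta^2+\g\delta$. Optimising in $\delta$ gives $(\sigma\g)^{2/3}d^{1/3}$. The true slope of the folds is $(\e d/\delta)^{1/2}$, and keeping it small requires $\delta\gtrsim\e d$. This produces the term $\e\g$, and the lower bound shows that steeper folds gain nothing.

The term $\cG$ is the cost of a ramp of length $\eta_*$ leading down to the substrate. For small $\g$ the ramp must itself be folded, and a corrugated sheet resists bending. We bend it by many small crimps inside the folds, which point downwards in the upper half of the ramp and upwards in the lower half.

For the lower bound in three dimensions, the difficulty is that rotations can be large on the delaminated set. We use the fact that the horizontal projection of the film is almost a short map. This prevents compression from concentrating on a set with small projections, and an absorption argument then applies.

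\section{Lower Bound Proofs}\label{LB}

We use two known inequalities on rectangular boxes $T$ of bounded aspect ratio. The first is geometric rigidity \cite[Theorem 3.1]{FJM}: if $T\subset\R^k$, $k\in\{2,3\}$, and $\phi\in H^1(T;\R^k)$, there is $R\in\SO(k)$ with
\begin{equation}\label{rig}
\|D\phi-R\|_{L^2(T)}\lesssim\|\dist(D\phi,\SO(k))\|_{L^2(T)} .
\end{equation}
The second is the Korn--Poincar\'e and trace inequality in $L^1$ \cite[Chapter II]{Temam}: if $T\subset\R^2$ and $U\in H^1(T;\R^2)$, there is an affine map $a$ with $\sym Da=0$ and
\begin{equation}\label{korn}
\|U-a\|_{L^2(T)}+\|U-a\|_{L^1(\partial T)}\lesssim\|\sym DU\|_{L^1(T)} .
\end{equation}

We treat both models at once. In the estimates of this section, the von K\'arm\'an case is obtained by reading $I,\sigma,\g,1$ for $J,h,\Gamma,\e$.

\begin{Lemma}[Reduction to planar fields]\label{red}
Consider an admissible deformation of energy $J<\infty$. There are a set $\cA\subset\Omega$, a vector field $n\in H^1(\Omega)$ and functions $s,\mu\ge0$ on $\hat\Omega=(-1,l_1)\times(0,l_2)$, with $s=2\e$ and $\mu=0$ for $x_1<0$, that have the following properties.
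\begin{itemize}
\item[(i)] $\mu\le|n|^2+s^2$ in $\Omega$, and
\[
\int_\Omega(s^2+h^2|Dn|^2)+\int_\cA|n|^2+\Gamma|\Omega\setminus\cA|\lesssim J .
\]
\item[(ii)] $\int_{\Omega\cap\{x_1<r\}}|n|^2\lesssim(1+r^2/h^2)J$ for all $r>0$.
\item[(iii)] For every axis-parallel rectangle $T\subset\hat\Omega$ of aspect ratio at most $4$ there is $U\in H^1(T;\R^2)$ with
\[
\int_T|\sym DU|\lesssim m(T):=\int_T(\mu+s+s^2).
\]
The functions $\xi_i=s-\partial_iU_i$ satisfy $\xi_i\ge0$ and $\xi_1+\xi_2\ge\mu$. If $T$ has a side on $\{x_1=0\}$, then $U_2$ is affine on that side, with slope at most $-\e$.
\item[(iv)] In the three-dimensional case $|n|\le2$, and there is $w\in H^1(\Omega)$ with $w=b$ on $\{x_1=0\}$, $|Dw|\le|n|+s$ and $\int_\cA w^2\lesssim h^2J$.
\end{itemize}
\end{Lemma}

\begin{proof}
For \eqref{I}, extend $u$ by zero and take
\[
\cA=\{w=0\},\quad n=Dw,\quad \mu=|Dw|^2,\quad U=2u-x,\quad s=|\sym DU+Dw\otimes Dw|\ \text{ in }\Omega.
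\]
Then (i) holds because $Dw=0$ a.e.\ on $\cA$, (ii) is the Poincar\'e inequality, and (iii) holds because $\xi_i\ge(\partial_iw)^2$. For \eqref{J} see Appendix \ref{App}.
\end{proof}

In \eqref{korn} the component $a_2$ is constant on vertical lines. Hence (iii) gives
\begin{equation}\label{bdry}
m(T)\gtrsim\e|T|\qquad\text{if $T\subset\Omega$ is as in (iii) and has a side on }\{x_1=0\}.
\end{equation}

\begin{Lemma}[The cost of compression]\label{LBF}
Every admissible deformation satisfies $J\gtrsim\e^2l_2\cF$.
\end{Lemma}

\begin{proof}
By restricting to the $\lfloor l_2\rfloor$ unit squares along the clamped edge, we may assume $\Omega=(0,1)^2$. It suffices to bound $\e^{-2}J$ from below by $\sigma$, by $\min\{1,(\sigma\g)^{2/3}\}$ and, in three dimensions, by $\min\{1,\e\g\}$.

\emph{Step 1: the bound $\sigma$.}
Sum \eqref{bdry} over $\lfloor1/\sigma\rfloor$ squares of side $\sigma$ and use (i) and (ii). Since $\sigma^2/h^2=1/\e$, we get $\e\sigma\lesssim J/\e+(\sigma J)^{1/2}$. Thus $J\gtrsim\e^2\sigma$.

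\emph{Step 2: the bound $\min\{1,\e\g\}$ in three dimensions.}
Since $|n|\le2$, (i) and \eqref{bdry} give
\[
\e\lesssim m(\Omega)\lesssim J/\Gamma+J+J^{1/2}.
\]
Thus $J\gtrsim\min\{\e\Gamma,\e^2\}$.

\emph{Step 3: the bound $\min\{1,(\sigma\g)^{2/3}\}$.}
By Step 1 and monotonicity in $\g$ we may assume $\sigma^2\le\g\le1/\sigma$. Then $\delta=\sigma^{2/3}\g^{-1/3}$ lies in $[\sigma,1]$, and
\[
J_*:=\e^2(\sigma\g)^{2/3}=\Gamma\delta=\e h^2/\delta^2\le\e^2 .
\]
Suppose that $J\le\theta^2J_*$. We derive a contradiction for small $\theta$.

Divide $\Omega$ into squares of side $l\sim\delta$. Call a square bad if less than half of it lies in $\cA$, and let $K$ be the union of the bad squares. By (i), $|K|\lesssim\theta^2\delta$, so the side lengths of the bad squares add up to at most $C\theta^2$. The Poincar\'e inequality on the other squares gives
\[
\int_{\Omega\setminus K}|n|^2\lesssim l^2\int_\Omega|Dn|^2+\int_\cA|n|^2\lesssim\theta^2\e .
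\]
Therefore
\begin{equation}\label{good}
\int_{\Omega\setminus K}\mu+\int_{(-\theta,1)\times(0,1)}(s+s^2)\lesssim\theta\e .
\end{equation}

Let $g_i(t)$ be the number of bad squares that meet the line $\{x_i=t\}$, so that $\int g_i\lesssim\theta^2$. By the weak-type maximal inequality there are $t_1,t_3\in(\frac34,1)$ and $t_2\in(0,\frac14)$ such that each of the four lines $\{x_i=t\}$ bounding
\[
T=(-\theta,t_1)\times(t_2,t_3)
\]
satisfies $\int_{t-r}^{t+r}g_i\lesssim\theta r$ for all $r>0$. For the line $x_1=-\theta$ this is automatic.

Take a Whitney decomposition of $T$ into squares $Q$ whose concentric doubles $2Q\subset T$ have bounded overlap. Suppose that $Q$ has side $r$ and meets $K$. All bad squares that meet $Q$ lie within distance $C\max\{r,l\}$ of one of the four lines. Their side lengths thus add up to at most $C\theta\max\{r,l\}$. The sum is at least $l$, so $r\ge l$ for small $\theta$. Hence the projections $A_1,A_2$ of $K\cap Q$ onto the two axes have measure $\lesssim\theta r$.

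Take $U$ from (iii) and $a$ from \eqref{korn}, both for $2Q$. Let $\chi\in C_c^\infty(2Q;[0,1])$ equal $1$ on $Q$, with $|D\chi|\lesssim1/r$. Since $\xi_1\ge0$ and $\partial_1a_1=0$, integration by parts in $x_1$ gives
\[
\int_{K\cap Q}\xi_1\le\int_{\R\times A_2}\chi\xi_1=\int_{\R\times A_2}\big(\chi s+(U_1-a_1)\partial_1\chi\big)\lesssim\int_{2Q}s+\theta^{1/2}m(2Q).
\]
The same bound holds for $\xi_2$, and hence for $\mu$. Summing over $Q$ and adding \eqref{good} yields
\[
m(T)\lesssim\theta\e+\theta^{1/2}m(T).
\]
Thus $m(T)\lesssim\theta\e$ for small $\theta$, which contradicts \eqref{bdry} for $T\cap\Omega$.
\end{proof}

\begin{Lemma}[The cost of the buffer layer]\label{LBG}
If \eqref{hyp} holds, every admissible deformation satisfies $J\gtrsim\e^2l_2\cG$.
\end{Lemma}

\begin{proof}
Let $\g,H>0$. For \eqref{I}, consider a line $x_2=\text{const}$. If $w>0$ on the whole line, it contributes at least $\g l_1$. If $w$ first vanishes at $x_1=r$, it contributes at least $\g r+\sigma^2H^2/r^3\gtrsim\g\eta_*$.

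For \eqref{J}, write $\eta_*=\eta_1+b$ with $\eta_1=(hb)^{1/2}\Gamma^{-1/4}$. Suppose first that $b<h\Gamma^{1/2}$. Then \eqref{hyp} gives $b<h$ and $h\Gamma\le\e^2$. Hence $\Gamma\eta_*\le2h\Gamma\le2\e^2\min\{1,\sigma\g\}$, and Lemma \ref{LBF} applies.

Now let $h^2\Gamma\le b^2$, that is, $h\le\eta_1$. Set $r=\theta\min\{l_1,\eta_*\}$ and suppose that $J\le\theta\Gamma rl_2$. For small $\theta$ the set $\cA$ covers half of $\Sigma=(0,r)\times(0,l_2)$. By (i), (ii) and (iv),
\[
b^2rl_2\lesssim\int_{\Sigma\cap\cA}w^2+r^2\int_\Sigma|Dw|^2\lesssim(h^2+r^2)J+r^2\min\{rl_2,(1+r^2/h^2)J\}.
\]
Consequently
\[
b^2\lesssim\theta b^2+\theta\Gamma r^2+\min\{r^2,\ \theta\Gamma r^2(1+r^2/h^2)\}.
\]
If $\eta_1\le b$, then $r\le2\theta b$. If $\eta_1>b$, then $\Gamma r^2(1+r^2/h^2)\lesssim\Gamma\eta_1^4/h^2=b^2$. Since $\Gamma\le1$, both cases give $b^2\lesssim\theta b^2$, which is false for small $\theta$.
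\end{proof}

\section{Upper Bound Construction for the Network of Folds}\label{Net}

Until the last step of the proof of Theorem \ref{UB} we take $\e>0$. We construct surfaces $y:\Omega\to\R^3$ with small plate energy
\[
\cP[y]=\int|Dy^TDy-\Id|^2+h^2|D^2y|^2\,dx .
\]
We also write $\Id$ for the gradient of $x\mapsto(x,0)$.

\subsection{Smoothing of origami maps}

An \emph{origami map} is a continuous map into $\R^3$ that is an affine isometry on each face of a locally finite polygonal subdivision of a planar domain. The edges $e$ of the subdivision are called creases, and $L_e$ is the length of $e$. For $x\in e$ let $r(x)$ be the distance to the nearer endpoint.

The next lemma is a version of the ridge construction of \cite{CM}. It allows thin faces and preserves the constraint $y_3\ge0$.

\begin{Lemma}[The cost of smoothing]\label{smooth}
Let $y$ be an origami map with $y_3\ge0$. Suppose that there are numbers $\alpha_e,t_e>0$ and $\rho_e\ge1$ for each crease $e$, and $r_P>0$ for each vertex $P$, such that:
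\begin{itemize}
\item[(a)] the jump of $Dy$ across $e$ is $\lesssim\alpha_e$, and each $x\in e$ has distance $\gtrsim\min\{t_e,r(x)/\rho_e\}$ from all other creases;
\item[(b)] boundedly many creases end at $P$, and all other creases and vertices have distance $\gtrsim r_P$ from $P$;
\item[(c)] $h/\alpha_e\lesssim t_e$, and $\rho_e^3h/\alpha_e\lesssim r_P$ whenever $P\in e$.
\end{itemize}
Put $\alpha_P=\max_{e\ni P}\alpha_e$. If all $\alpha_e$ are below a small constant, there is a smooth map $\hat y$ with $\hat y_3\ge0$ and
\begin{equation}\label{cost}
\cP[\hat y]\lesssim\sum_e\Big(h^2\alpha_e^2\frac{L_e}{t_e}+h^{5/3}\alpha_e^{7/3}L_e^{1/3}\Big)+\sum_P\alpha_P^4r_P^2 .
\end{equation}
It differs from $y$ only in neighbourhoods of the creases, of width at most $t_e$, and of the vertices, of radius at most $r_P$. There, with $\alpha=\alpha_e$ and $\alpha=\alpha_P$ respectively,
\begin{equation}\label{point}
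|D\hat y-Dy|\lesssim\alpha,\qquad|Dy^T(D\hat y-Dy)|+h|D^2\hat y|\lesssim\alpha^2 .
\end{equation}
The construction is local, and all constants depend only on those in (a)--(c).
\end{Lemma}

\begin{proof}
\emph{Step 1: the profile.}
Near a crease $e=[0,L]\times\{0\}$ write $y(r,s)=y(0)+r\tau+c_0(s)$. Here $(\tau,\tau',\nu)$ is an orthonormal frame, and $c_0$ is the unit-speed parametrisation of the curve $X\tau'+k|X|\nu$, $X\in\R$, with $0\le k\lesssim\alpha=\alpha_e$.

Fix a smooth even function $\zeta_0$ with $|\zeta_0'|\le1$ that equals $\frac14$ near $0$, equals $|X|$ for $|X|\ge\frac12$, and satisfies $|X|\le\zeta_0\le\frac12$ for $|X|\le\frac12$. Fix a smooth even bump $\zeta_1$ with values in $[0,\frac14]$, supported where $\zeta_0=\frac14$, with $\int|\zeta_1'|^2=2$.

Over $[-\frac12,\frac12]$ the graph of $k(\zeta_0+t\zeta_1)$ has length at most $(1+k^2)^{1/2}$ for $t=0$, and at least $1+k^2-Ck^4$ for $t=1$. For some $t\in[0,1]$ the length is therefore exactly $(1+k^2)^{1/2}$. Let $c$ be the symmetric unit-speed parametrisation of this graph. Then $c(\xi)=c_0(\xi)$ for $|\xi|\ge\frac34$, and $c([-1,1])$ lies in the convex hull of $c_0([-1,1])$. In $C^3([-1,1])$ we have
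\[
c\cdot\nu=O(\alpha),\qquad c\cdot\tau'-\xi=O(\alpha^2),\qquad \Psi:=\tfrac12(\xi^2-|c|^2)=O(\alpha^2).
\]
Moreover $\Psi=0$ for $|\xi|\ge\frac34$.

\emph{Step 2: the creases.}
Let $\theta>0$ be a small constant, and set $\bar r=r(L-r)/L$ and
\[
f(r)=\theta^2\big(t_e^{-1}+(\alpha/h)^{1/3}\bar r^{-2/3}\big)^{-1}.
\]
Then $|f^{(j)}|\lesssim f/\bar r^j$ for $j\le3$. We use $f$ only at distance at least $\theta r_P/2$ from each endpoint $P$. There (c) gives $f\le C\theta\min\{t_e,\bar r/\rho_e\}$. By (a) and (b) we can thus fix $\theta$ such that the lenses $\{|s|<2f(r)\}$ are disjoint and meet no other crease, and such that the discs $B(P,3\theta r_P)$ are disjoint and meet only creases and lenses that end at $P$. With $\theta$ fixed, (c) also gives $f\gtrsim h/\alpha$.

In the lens define
\[
\tilde y=y(0)+\big(r+ff'\Psi(\xi)\big)\tau+fc(\xi),\qquad\xi=s/f(r),
\]
and set $\tilde y=y$ elsewhere. Each value of $\tilde y$ is a convex combination of values of $y$, so $\tilde y_3\ge0$. We compute
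\[
\partial_s\tilde y=f'\Psi'\tau+c',\qquad\partial_r\tilde y=(1+\omega)\tau+f'(c-\xi c'),\qquad\omega=(ff')'\Psi-f'^2\xi\Psi' .
\]
Since $\Psi'=\xi-c\cdot c'$, we have $\partial_r\tilde y\cdot\partial_s\tilde y=f'\Psi'\omega$. It follows that
\[
|D\tilde y^TD\tilde y-\Id|\lesssim\alpha^2f^2/\bar r^2,\qquad|D^2\tilde y|\lesssim\alpha/f .
\]
The energy of the lens is thus at most $C\int(\alpha^4f^5\bar r^{-4}+h^2\alpha^2/f)\,dr$, which gives the first sum in \eqref{cost}.

The $\nu$-components of $D\tilde y-Dy$ and of $(\tilde y-y)/f$ are $O(\alpha)$, and their other components are $O(\alpha^2)$. Since $Dy^T\nu=O(\alpha)$ and $f\gtrsim h/\alpha$, \eqref{point} holds in the lens.

\emph{Step 3: the vertices.}
Let $y^*$ be the mollification of $y$ at scale $\theta r_P$. Near $P$ set $\hat y=\chi y^*+(1-\chi)\tilde y$, where $\chi$ is a cutoff that equals $1$ on $B(P,\theta r_P)$ and is supported in $B(P,2\theta r_P)$. Then $\hat y$ is smooth and $\hat y_3\ge0$.

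Let $F$ be one of the values of $Dy$ at $P$. The jump of $Dy$ across each crease at $P$ is directed along its vector $\nu$, and $F^T\nu=O(\alpha_P)$. Together with Step 2, this shows that for $v\in\{y,y^*,\tilde y\}$ the map $\bar v=v-y(P)-F(x-P)$ satisfies
\[
|D\bar v|+|\bar v|/r_P\lesssim\alpha_P,\qquad|F^TD\bar v|+|F^T\bar v|/r_P\lesssim\alpha_P^2
\]
wherever $v$ is used. The same bounds then hold for $v=\hat y$. Also $h|D^2\hat y|\lesssim\alpha_P^2+h\alpha_P/r_P\lesssim\alpha_P^2$. This proves \eqref{point} in the disc and bounds the energy density there by $C\alpha_P^4$.
\end{proof}

\subsection{Construction in one cell}

Consider the \emph{sites} $p=(d,(j+\frac12)d)$ with $d\in2^\Z$ and $j\in\Z$. We call $d$ the generation of $p$. The Voronoi cells of the sites tile $\{x_1>0\}$. Up to reflection they are all similar to the cell of $(2,1)$, which is the pentagon with corners
\[
(\tfrac{11}8,1),\quad(\tfrac{15}8,0),\quad(\tfrac{15}4,0),\quad(\tfrac{11}4,2),\quad(\tfrac{15}8,2).
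\]
The orthogonal projection of the site onto each side lies in the interior of that side.

Let $c_0$ be a small absolute constant, fixed in the next proof, and let $\alpha_0>0$ be sufficiently small. We prescribe fold widths $\delta(d)$ such that
\begin{equation}\label{width}
\delta(d)=c_0d\ \text{ for }d\le\sigma,\qquad\frac12\le\frac{\delta(2d)}{\delta(d)}\le2,\qquad\alpha(d):=\Big(\frac{\e d}{\delta(d)}\Big)^{1/2}\le\alpha_0 .
\end{equation}
These conditions imply $\delta(d)\le c_0d$ for all $d$, and $d\,\delta(d)\gtrsim\sigma^2$ for $d\ge\sigma/8$.

\begin{Lemma}[Origami network]\label{cell}
There is an origami map $y$ on $\{x_1>0\}$ with $y_3\ge0$ and the following properties. In a cell of generation $d$ with site $p$, writing $\delta=\delta(d)$ and $\alpha=\alpha(d)$:
\begin{itemize}
\item[(i)] $y=(x-\e p,0)$ at distance more than $C\delta$ from the boundary of the cell;
\item[(ii)] $|D(y_1,y_2)-\Id|\lesssim\alpha^2$ and $|Dy_3|\lesssim\alpha$;
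\item[(iii)] there are boundedly many faces, all convex, with sides $\gtrsim\delta$ and angles $\gtrsim1$.
\end{itemize}
Near the line $x_1=d$ the map has the form $y=(x_1-\e d,Y(x_2),G(x_2))$, where
\begin{equation}\label{tent}
G(x_2)=g\,\big(1-\dist(x_2,d\Z)/\delta\big)_+,\qquad g\sim\alpha\delta .
\end{equation}
\end{Lemma}

\begin{proof}
Give each side and each corner of the tiling the smallest generation $d'$ of the adjacent cells. To a side assign the number $a=\delta(d')$, and to a corner assign $k=K_0d'\delta(d')$.

Fix a cell with site $p$, one of its corners $O$, and one of the two sides ending at $O$. Let $\tau$ be the direction of this side from $O$, let $n$ be its inner normal, and let $\bar p$ be the projection of $p$ onto it. Write $p-O=p_\tau\tau+p_nn$, so that $p_\tau\sim p_n\sim d$. Define
\begin{gather*}
g^2=2\e p_na-\e^2p_n^2,\qquad z^2=2\e k-\e^2|p-O|^2,\\
r_A=\frac{k-ap_n}{p_\tau},\qquad r_M=\frac{(z-g)^2+\e^2p_\tau^2}{2\e p_\tau},\\
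A=O+r_A\tau+an,\qquad M=O+r_M\tau .
\end{gather*}
Choose $K_0$ so that always $r_A\ge6a\max\{p_n/p_\tau,p_\tau/p_n\}$, and then choose $c_0$ so small that $r_A\le d/100$. The point $A$ then lies inside the triangle $O\bar pp$, at distance $\sim\delta$ from both of its sides through $O$.

For small $\alpha_0$ we have $\e p_n\le a$ and $\e p_\tau\le r_A$. Hence $g\sim z\sim\alpha\delta$ and
\[
z^2-g^2=2\e p_\tau r_A-\e^2p_\tau^2\ge3g^2 .
\]
It follows that $r_M\sim\delta$ and $r_A-r_M=g(z-g)/(\e p_\tau)\sim\delta$.

Each cell has ten points $A$ and ten points $M$. They divide it into the following faces:
\begin{itemize}
\item the decagon spanned by the points $A$;
\item one trapezoid $AMM'A'$ along each side;
\item the ten triangles $AMO$;
\item one triangle $AOA''$ at each corner.
\end{itemize}
Here $A',M'$ belong to the other end of the same side, and $A''$ belongs to the other side at $O$. Both $A$ and $A''$ lie on the line $(x-O)\cdot(p-O)=k$, on opposite sides of the segment $Op$. The estimates above therefore give (iii).

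Let $y$ be affine on each face, with
\[
y(A)=(A-\e p,0),\qquad y(M)=(M-\e\bar p,g),\qquad y(O)=(O-\e O,z).
\]
Adjacent sites are mirror images in their common side. So $M$, $y(M)$ and $y(O)$ do not depend on the cell used to define them, and $y$ is continuous.

On the decagon $y=(x-\e p,0)$. On a trapezoid, with $s=(x-O)\cdot n$,
\[
y=\big(x-\e\bar p-\e p_n(s/a)\,n,\ g(1-s/a)\big),
\]
and this is an isometry because $(a-\e p_n)^2+g^2=a^2$. In particular $|A-M|$ and $|A-A''|$ are preserved. Furthermore
\begin{align*}
|y(A)-y(O)|^2&=|A-O|^2-2\e k+\e^2|p-O|^2+z^2=|A-O|^2,\\
|y(M)-y(O)|^2&=(r_M-\e p_\tau)^2+(z-g)^2=r_M^2 .
\end{align*}
Thus $y$ is an isometry on each triangle as well.

At all vertices, $y-(x-\e p,0)$ is $O(\e d)=O(\alpha^2\delta)$ horizontally and $O(\alpha\delta)$ vertically. This gives (ii). Finally, the line $x_1=d$ meets only decagons and the trapezoids along horizontal sides of generation $d$, which gives \eqref{tent}.
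\end{proof}

\subsection{Complete construction}

For later use we allow the fold width to be prescribed in one generation $\ell$.

\begin{Proposition}[Energy of the network]\label{net}
Let $\ell\in2^\Z$ with $\ell\le2$, and let $c_0\sigma\le\delta_0\le c_0\ell$ and $\e\ell\le\alpha_0^2\delta_0$. There is a smooth map $y:\overline\Omega\to\R^3$ with $y_3\ge0$ and $y=((1-\e)x,0)$ near $\{x_1=0\}$ such that
\begin{gather}
\e^{-2}\cP[y]+\g|\{y_3>0\}|\lesssim l_2\Big(\sigma+(\sigma\g)^{2/3}+\frac{\e\g}{\alpha_0^2}+\frac{\sigma^2\ell}{\delta_0^2}+\g\ell\Big),\label{netE}\\
|Dy-\Id|+h|D^2y|\lesssim\min\{\alpha_0,\e^{1/2}/\sigma\}.\label{netP}
\end{gather}
For $x_1\ge8$ the map is a horizontal translation.
\end{Proposition}

\begin{proof}
Set $\delta(d)=\min\{c_0d,\delta_0\}$ for $d\le\ell$, and
\[
\delta(d)=\min\Big\{\frac{\delta_0d}{\ell},\ \max\Big\{\frac{\delta_0\ell}d,\ \sigma^{2/3}\g^{-1/3}d^{1/3},\ \frac{\e d}{\alpha_0^2}\Big\}\Big\}\qquad\text{for }d\ge\ell,
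\]
where $\g^{-1/3}=\infty$ if $\g=0$. Then \eqref{width} holds and $\delta(\ell)=\delta_0$.

Take the map of Lemma \ref{cell}. In the generations $d\ge\sigma/8$ apply Lemma \ref{smooth} with $\alpha_e=\alpha(d)$, $t_e=\delta(d)$, $\rho_e=1$ and $r_P=h/\alpha(d)$. This is allowed because $h/\alpha=\sigma(\delta/d)^{1/2}\lesssim\delta$. The resulting map $\hat y$ is smooth for $x_1\ge\sigma$.

For $x_1\sim\sigma$ we have $\alpha^2\sim\e$. The difference $\hat y-((1-\e)x,0)$ vanishes at the sites. By \eqref{point} and Lemma \ref{cell}(ii), its gradient is $O(\e)$ in the horizontal components and $O(\e^{1/2})$ in the vertical one. Multiply this difference by a cutoff that vanishes for $x_1\le\sigma$ and equals $1$ for $x_1\ge2\sigma$. In $\{x_1<2\sigma\}$ both the strain and $h|D^2y|$ are then $O(\e)$, so this layer contributes at most $Cl_2\sigma$ to $\e^{-2}\cP$.

If $l_1\le8$, restrict the map to $\Omega$. Otherwise $l_2=1$, and we use the strip $|x_2-4|<\frac12$, translated back to $\Omega$. This strip crosses $x_1=8$ in the middle of a decagon, so we can continue the map from there as a translation.

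In both cases only generations $d\le8$ occur, each with $O(l_2/d)$ cells. Since $\alpha(d)^2\lesssim\e/\sigma^2$, \eqref{netP} follows.

By \eqref{cost} and Young's inequality, generation $d$ contributes to $\e^{-2}\cP/l_2$ at most a multiple of
\[
\frac{\sigma^2d}{\delta^2}+\frac{\sigma^{5/3}d^{1/2}}{\delta^{7/6}}
=\frac{\sigma^2d}{\delta^2}+\Big(\frac{\sigma^2d}{\delta^2}\Big)^{7/12}\Big(\frac{\sigma^{6/5}}{d^{1/5}}\Big)^{5/12}
\lesssim\frac{\sigma^2d}{\delta^2}+\sigma\Big(\frac\sigma d\Big)^{1/5}.
\]
Its delaminated area is $O(l_2\delta)$. Summing geometric series over $\sigma/8\le d\le8$ gives
\[
\sum_d\frac{\sigma^2d}{\delta(d)^2}\lesssim\sigma+\frac{\sigma^2\ell}{\delta_0^2}+(\sigma\g)^{2/3},\qquad
\sum_d\g\,\delta(d)\lesssim\g\ell+(\sigma\g)^{2/3}+\frac{\e\g}{\alpha_0^2}.
\]
The bonding energy of the boundary layer is at most $2\g\sigma l_2\le2\g\ell l_2$. This proves \eqref{netE}.
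\end{proof}

\section{Upper Bound Construction for the Folded Ramp}\label{Ramp}

A smooth ramp of length $\eta$ and height $b$ has rescaled slope and bending energy
\[
S=H/\eta,\qquad B=\sigma^2H^2/\eta^3=\sigma^2S^2/\eta .
\]
We show that the network can be carried down a ramp of this length at an elastic cost of order $\sigma+B$.

\begin{Proposition}[Energy of the folded ramp]\label{ramp}
There is an absolute constant $S_0$ with the following property. Let $S\ge S_0$, $\sigma S\le\eta\le1$ and $\e S^2\le c_0\alpha_0^2$. Then there is a smooth map $y:\overline\Omega\to\R^3$ with $y_3\ge0$ and $y=((1-\e)x,b)$ near $\{x_1=0\}$ such that
\begin{gather*}
\e^{-2}\cP[y]+\g|\{y_3>0\}|\lesssim l_2\big(\sigma+(\sigma\g)^{2/3}+\alpha_0^{-2}\e\g+B+\g\eta\big),\\
|Dy-\Id|+h|D^2y|\lesssim\min\{\alpha_0,\e^{1/2}/\sigma\}+\e^{1/2}S .
\end{gather*}
\end{Proposition}

\begin{proof}
\emph{Step 1: parameters.}
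Put $\rho=S^{1/12}$, choose $\ell\in2^\Z\cap[\eta,2\eta)$, and set $\delta_0=c_0\ell\rho^{-8}$. The hypotheses of Proposition \ref{net} hold, and $\sigma^2\ell/\delta_0^2\lesssim B$. Also $\ell\ge S_0\sigma$, so the line $x_1=\ell$ lies outside the boundary layer.

Consider the origami map used in that proposition, and its profile $(Y,G)$ at $x_1=\ell$. The folds \eqref{tent} there have height $g\sim\alpha\delta_0$, where $\alpha=\alpha(\ell)$. Set
\[
q=\alpha/\rho,\qquad\lambda_0=2g\big(\cot\alpha-\cot(\alpha+q)\big).
\]
Then
\begin{equation}\label{par}
\alpha\sim\e^{1/2}\rho^4,\quad q\sim\e^{1/2}\rho^3,\quad\delta_0\sim\eta\rho^{-8},\quad\lambda_0\sim\eta\rho^{-9},\quad b=\e^{1/2}\eta\rho^{12}.
\end{equation}

\emph{Step 2: folding a planar strip.}
Let $N\ge\rho$ be an integer and let $\lambda\ge\lambda_0$. In the strip $\R\times[0,g]$, with coordinates $(X,Z)$, draw the segments
\begin{align*}
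X&=k\lambda-Z\cot\alpha&&\text{for }0\le k\le2N+1,\\
X&=k\lambda-Z\cot(\alpha+q)&&\text{for }1\le k\le2N+1,\ k\ne N+1 .
\end{align*}
We call a pair of segments with the same $k$ a \emph{crimp}. Segments with different $k$ are at horizontal distance at least $\lambda-\lambda_0/2\ge\lambda/2$.

Define a continuous piecewise isometry $\Phi:\R\times[0,g]\to\R^2$ as follows. It is the identity to the left of all segments. On crossing a segment from left to right, it is precomposed with the reflection in that segment.

Write $\partial_X\Phi=(\cos\vartheta,\sin\vartheta)$. On crossing a segment of inclination $\psi\in\{\alpha,\alpha+q\}$, the angle $\vartheta$ changes by $-2\psi$ if $\det D\Phi=1$ before the crossing, and by $2\psi$ otherwise. Hence:
\begin{itemize}
\item the segment $k=0$ takes $\vartheta$ to $-2\alpha$ and reverses the orientation;
\item each of the next $N$ crimps adds $2\alpha$ and then $-2(\alpha+q)$;
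\item the segment $k=N+1$ takes $\vartheta$ to $-2Nq$ and restores the orientation;
\item each of the last $N$ crimps adds $-2\alpha$ and then $2(\alpha+q)$.
\end{itemize}
Since $Nq\ge\alpha$, we have $-4Nq\le\vartheta\le0$ everywhere. To the right of all segments $\Phi$ is a translation.

As long as $Nq$ is small, following the line $Z=0$ shows that this translation lowers the strip by $\lambda\Delta$, where $\Delta\sim N^2q$ does not depend on $\lambda$. Take $N=\lceil c\rho^9\rceil$ with a small absolute constant $c$, and then take $S_0$ large. Then $N\ge\rho$, and $Nq\sim\e^{1/2}S\le\alpha_0$ is small. By \eqref{par}, $b\lesssim\lambda_0\Delta\le b$. We may therefore choose $\lambda=b/\Delta\sim\lambda_0$, and then $N\lambda\sim\eta$.

\emph{Step 3: the surface.}
The map
\[
x\mapsto\big(\Phi_1(x_1,G(x_2)),\ Y(x_2),\ b+\Phi_2(x_1,G(x_2))\big)
\]
is an origami map, because on each face it is a Euclidean isometry composed with $(x_1,Y,G)$. Outside an $x_1$-interval of length $C\eta$ it is a translate of $(x_1,Y,G)$, at height $b$ on the left and at height $0$ on the right. Its third component is nonincreasing in $x_1$, since $\vartheta\le0$, and hence it is nonnegative. Its gradient is within $C\e^{1/2}S$ of $\Id$.

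Cut the network along $x_1=\ell$ and raise the left part by $b$. Insert this piece, with straight margins of length $\ell$ at both ends, and translate the right part to fit. We then smooth, cut off and restrict as in Proposition \ref{net}. The delaminated area grows by $O(l_2\eta)$. The creases that were cut keep their parameters and have length $O(\ell)$, so their cost keeps its order. It remains to estimate the new creases and vertices.

\emph{Step 4: the energy.}
Between two folds, where $G=0$, the new faces are rectangles with sides $\lambda$ and $\ell-2\delta_0$. Across a long side of such a rectangle the surface turns by $2q$ at a crimp, and by $2\alpha$ for $k\in\{0,N+1\}$.

Inside a fold, each segment gives two creases of length $\sim\delta_0$. They make an angle $\sim1$ with the $x_1$-axis, because $g\cot\alpha\sim\delta_0$. The faces there are triangles and trapezoids of height $\delta_0$, whose sides in the $x_1$-direction have length $\sim\lambda\sim\delta_0/\rho$.

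Lemma \ref{smooth} therefore applies with $t_e=\lambda$, with $\rho_e=1$ between the folds and $\rho_e=\rho$ in the folds, and with $r_P=\rho^3h/\alpha$. Indeed $h/q\le r_P\sim\sigma/\rho\lesssim\lambda$, since $\sigma\le\eta\rho^{-12}$. The table lists the contributions to \eqref{cost} in one period of length $\ell$.
\[
\begin{array}{l|c|c|c|c}
&\text{number}&\alpha_e&L_e&\e^{-2}\times\text{total cost}\\\hline
\text{between folds, at crimps}&O(\rho^9)&q&\lesssim\eta&\sigma^2\rho^{24}+\sigma^{5/3}\eta^{1/3}\rho^{16}\\
\text{between folds, }k\in\{0,N+1\}&2&\alpha&\lesssim\eta&\sigma^2\rho^{17}+\sigma^{5/3}\eta^{1/3}\rho^{28/3}\\
\text{in the folds}&O(\rho^9)&\alpha&\lesssim\delta_0&\sigma^2\rho^{18}+\sigma^{5/3}\eta^{1/3}\rho^{47/3}\\
\text{vertices}&O(\rho^9)&&&\sigma^2\rho^{23}
\end{array}
\]
The first row dominates. There are $O(l_2/\eta)$ periods and $B=\sigma^2\rho^{24}/\eta$. The total is thus at most
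\[
Cl_2\big(B+\sigma^{1/3}B^{2/3}\big)\lesssim l_2(\sigma+B).
\]
The pointwise bound follows from \eqref{point} and \eqref{netP}.
\end{proof}

\section{Overall Construction}\label{All}

\begin{Proposition}[Overall construction]\label{overall}
For every $\kappa>0$ there are $\e_0,C>0$ with the following property. Let $0<\e\le\e_0$, and let $\Gamma\le1$ if $H>0$. Then there is a smooth map $y:\overline\Omega\to\R^3$ with $y_3\ge0$ and $y=((1-\e)x,b)$ near $\{x_1=0\}$ such that
\begin{gather}
\e^{-2}\cP[y]+\g|\{y_3>0\}|\le Cl_2(\cF+\cG),\label{allE}\\
|Dy-\Id|+h|D^2y|\le\min\{\kappa,C'\e^{1/2}\}.\label{allP}
\end{gather}
Here $C'$ may depend on $\sigma,\g,H$, but not on $\e$.
\end{Proposition}

\begin{proof}
We choose $\alpha_0$ small, then a constant $K$ large, and then $\e_0$ small, all depending on $\kappa$.

\emph{The case $H=0$.}
If $\sigma\g\le1$ and $\e\g\le1$, use Proposition \ref{net} with $\ell\in[\sigma,2\sigma)$ and $\delta_0=c_0\ell$. Since $\sigma\g\le(\sigma\g)^{2/3}$, the energy is $O(l_2\cF)$.

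Otherwise $\cF=1$, and we keep the film flat. If $l_1=1$, take $y=((1-\e)x,0)$. If $l_2=1$, take $y=(x-\e\chi(x_1)x,0)$. Here and below, $\chi$ is a smooth nonincreasing function that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac34,\infty)$.

We call the map obtained for $H=0$ the basic map.

\emph{The case $H>0$.}
If $\g=0$, raise the basic map by $b$. Otherwise set
\[
\eta=K\Big(\min\big\{(\sigma H)^{1/2}\g^{-1/4},\ \sigma+\sigma^{1/3}H^{2/3}\big\}+\e^{1/2}H\Big)\le K\eta_* ,
\]
and define $S$ and $B$ as in Section \ref{Ramp}. If $\eta\ge l_1$, we again raise the basic map by $b$, at the additional cost $\g l_1l_2\lesssim l_2\cG$.

So let $\eta<l_1$. By the choice of $\eta$, and since $\Gamma\le1$,
\begin{equation}\label{eta}
\g\eta\lesssim\cG,\qquad B\le\sigma+\g\eta,\qquad \frac b\eta=\e^{1/2}S\le\frac1K,\qquad\frac{hb}{\eta^2}\le\frac1{K^2}.
\end{equation}
It thus suffices to reach the energy $Cl_2(\cF+B+\g\eta)$.

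Let $(c_1,c_2)$ be the unit-speed parametrisation of the graph of $X\mapsto b\chi(X/\eta)$ over $[0,\eta]$. For $\beta\in\{1-\e,1\}$ consider the plain ramp
\[
y=\big(c_1(\beta x_1),\ \beta x_2,\ c_2(\beta x_1)\big).
\]
By \eqref{eta} it satisfies \eqref{allP}. Its rescaled energy per unit length is $O(B+\g\eta)$ for $\beta=1$, and $O(\eta+B+\g\eta)$ for $\beta=1-\e$. We distinguish three cases.

(1) \emph{$\g\ge1$, or $\eta<\sigma S$, or $S<S_0$.}
In the first case $\eta\le\g\eta$, and in the second $\eta\le B$. In the third
\[
\eta\le K\big(\sigma+\sigma^{1/3}(S_0\eta)^{2/3}+\e^{1/2}S_0\eta\big),
\]
so $\eta\lesssim\sigma$ for small $\e_0$. In all three cases we use the plain ramp with $\beta=1-\e$, followed by a translate of the basic map.

(2) \emph{$\g<1$ and $\eta>1$.}
The basic map is the network, which is a translation for $x_1\ge8$. Raise it by $b$ and, if $l_1>8$, append the plain ramp with $\beta=1$ at $x_1=8$, followed by a bonded, stress-free piece. The delaminated area is $O(l_2\eta)$.

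(3) \emph{$\g<1$, $S\ge S_0$ and $\sigma S\le\eta\le1$.}
For large $K$, \eqref{eta} allows us to apply Proposition \ref{ramp}, which gives the required bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UB}]
\emph{The case $\e>0$.}
Take $y$ from Proposition \ref{overall} with $\kappa$ small. Let $\nu$ be its upward unit normal, and set $\phi(x,x_3)=y(x)+x_3\nu(x)$. This map is admissible, and its delaminated set is $\{y_3>0\}$.

We have $|D\phi-\Id|\lesssim\kappa$ on a convex set, so $\phi$ is injective and orientation-preserving. Moreover
\[
\dist(D\phi,\SO(3))\lesssim|Dy^TDy-\Id|+h|D^2y| .
\]
Hence $J[\phi]\lesssim\cP[y]+\Gamma|\{y_3>0\}|$, and \eqref{allE} gives the claim.

\emph{The case $\e=0$.}
Fix the other parameters. Apply Proposition \ref{overall} with $\sqrt2H$ in place of $H$ and with an auxiliary parameter $\e\to0$. Write
\[
y=\big((1-\e)x+2\e u,\ (2\e)^{1/2}w\big).
\]
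Then $(u,w)$ is admissible for \eqref{I}. With $V=2Du-\Id$,
\[
\frac{Dy^TDy-\Id}{2\e}=Du+Du^T+Dw\otimes Dw-\Id+\frac\e2V^TV,\qquad
\sigma^2|D^2w|^2\le\frac{h^2|D^2y|^2}{\e^2}.
\]
By \eqref{allP}, $Dw$ and $\e^{1/2}V$ stay bounded in $L^\infty$ as $\e\to0$. By \eqref{allE} and Korn's inequality, $V$ then stays bounded in $L^2$. Therefore $\e V^TV\to0$ in $L^2$. Letting $\e\to0$ in \eqref{allE} gives $\inf I\lesssim l_2(\cF+\cG)$, with $\cF$ and $\cG$ evaluated at $\e=0$.
\end{proof}

\appendix
\section{Reduction from Three Dimensions}\label{App}

We prove Lemma \ref{red} for the energy \eqref{J}, using the local approximation by rotations from \cite{FJM}.

\paragraph{Definition of the fields.}
Divide $\Omega$ into congruent rectangles $q$ with sides in $[h/2,h]$. Let $q^*$ be the union of $q$ and its neighbours, and set $J_q=h^{-1}\int_{q^*\times(0,h)}W(D\phi)$. Then $\sum_qJ_q\lesssim J$.

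Apply \eqref{rig} on $q^*\times(0,h)$, followed by the Poincar\'e and trace inequalities. This gives a rigid motion $a_q(x)=R_qx+c_q$ such that the mean of $|\phi-a_q|^2$ over $q\times(0,h)$, and over each of its faces, is $O(J_q)$. For neighbouring rectangles, $h^2|R_q-R_{q'}|^2\lesssim J_q+J_{q'}$.

Set $n_q=R_q^Te_3-e_3$, and let $n$ interpolate these values by a smooth partition of unity at scale $h$. Let $y$ be the average of $\phi$ in $x_3$, and let $R_q'$ consist of the first two columns of $R_q$. On $q$ define
\[
s=|Dy-R_q'|+|n-n_q|,\qquad\mu=1-(R_q)_{33}=\tfrac12|n_q|^2,\qquad w=y_3-h/2 .
\]
Then $|n|\le2$, $\mu\le|n|^2+s^2$, $|Dw|\le|n|+s$ and $\int_\Omega(s^2+h^2|Dn|^2)\lesssim J$. Also $w=b$ on $\{x_1=0\}$.

\paragraph{Proof of (i) and (iv).}
Let $\cA$ be the union of those $q$ for which $\phi_3(\cdot,0)=0$ on at least half of $q$. Then $\Gamma|\Omega\setminus\cA|\le2J$.

Fix $q\subset\cA$. The affine function $(a_q)_3(\cdot,0)$ has mean square $O(J_q)$ on half of $q$, so it is $O(J_q^{1/2})$ on all of $q$. Hence
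\[
|(R_q)_{31}|+|(R_q)_{32}|\lesssim J_q^{1/2}/h .
\]
Averaging $\phi_3\ge0$ over $q\times(0,h)$ gives $(R_q)_{33}\ge-CJ_q^{1/2}/h$. The third row of $R_q$ is a unit vector, so these two bounds imply $h^2|n_q|^2\lesssim J_q$.

The average of $(a_q)_3$ in $x_3$ is then $h/2+O(J_q^{1/2})$, which gives $\int_qw^2\lesssim h^2J_q$. Summing over $q\subset\cA$ proves (i) and (iv).

\paragraph{Proof of (ii).}
If $q$ touches $\{x_1=0\}$, the boundary condition gives $|R_qe_3-e_3|\lesssim J_q^{1/2}/h$. Since $|R_qe_3-e_3|=|n_q|$, we obtain $\int_{\{x_1<h/2\}}|n|^2\lesssim J$. The Poincar\'e inequality in $x_1$ now yields (ii).

\paragraph{Proof of (iii).}
Let $z=(y_1,y_2)$, and on $q$ let $M$ be the upper left $2\times2$ block of $R_q$. For $x_1<0$ set $z=(1-\e)x$ and $M=\Id$. Then $z\in H^1(\hat\Omega;\R^2)$ and $|Dz-M|\le s$.

We can write $M=Q_1\operatorname{diag}(1,1-\mu)Q_2$ with $Q_1,Q_2\in\SO(2)$ and $0\le\mu\le2$. In particular $\dist(Dz,\SO(2))\le\mu+s$. By \eqref{rig} there is $Q\in\SO(2)$ with $\int_T|Dz-Q|^2\lesssim m(T)$.

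Put $U=Q^Tz-x$. The first claim of (iii) follows from
\[
|\sym DU|\lesssim\dist(Dz,\SO(2))+|Dz-Q|^2 .
\]
Next, $\xi_i\ge1-(Q^TM)_{ii}\ge0$ and $\operatorname{tr}(Q^TM)\le2-\mu$, so $\xi_1+\xi_2\ge\mu$. Finally $U_2(0,x_2)=((1-\e)Q_{22}-1)x_2$, which has slope at most $-\e$. \qed

\begin{thebibliography}{99}
\bibitem{BCDM1} H. Ben Belgacem, S. Conti, A. DeSimone and S. M\"uller, \emph{Rigorous bounds for the F\"oppl--von K\'arm\'an theory of isotropically compressed plates}, J. Nonlinear Sci. 10 (2000), 661--683.

\bibitem{BCDM2} H. Ben Belgacem, S. Conti, A. DeSimone and S. M\"uller, \emph{Energy scaling of compressed elastic films: three-dimensional elasticity and reduced theories}, Arch. Ration. Mech. Anal. 164 (2002), 1--37.

\bibitem{BCM} D. P. Bourne, S. Conti and S. M\"uller, \emph{Energy bounds for a compressed elastic film on a substrate}, J. Nonlinear Sci. 27 (2017), 453--494; arXiv:1512.07416.

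\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Isometric piecewise-linear embeddings of two-dimensional manifolds with a polyhedral metric into $\R^3$}, St. Petersburg Math. J. 7 (1996), 369--385.

\bibitem{CM} S. Conti and F. Maggi, \emph{Confining thin elastic sheets and folding paper}, Arch. Ration. Mech. Anal. 187 (2008), 1--48.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{JS} W. Jin and P. Sternberg, \emph{Energy estimates for the von K\'arm\'an model of thin-film blistering}, J. Math. Phys. 42 (2001), 192--199.

\bibitem{Lob} A. Lobkovsky, S. Gentges, H. Li, D. Morse and T. A. Witten, \emph{Scaling properties of stretching ridges in a crumpled elastic sheet}, Science 270 (1995), 1482--1485.

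\bibitem{Mei} Y. Mei, D. J. Thurmer, F. Cavallo, S. Kiravittaya and O. G. Schmidt, \emph{Semiconductor sub-micro-/nanochannel networks by deterministic layer wrinkling}, Adv. Mater. 19 (2007), 2124--2128.

\bibitem{Tachi} T. Tachi, \emph{Origamizing polyhedral surfaces}, IEEE Trans. Vis. Comput. Graph. 16 (2010), 298--311.

\bibitem{Temam} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, Paris, 1985.

\bibitem{Viz} G. Vizzari, \emph{Energy scaling for von K\'arm\'an elastic plates with positional constraints}, arXiv:2611.27844.
\end{thebibliography}
\end{document}
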